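\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprp}[introthm]{Proposition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\begin{document}

\title[Souls of Zoll manifolds with boundary]{Souls of Zoll manifolds with boundary:\\ counterexamples and a corrected theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure theorem of Longa, Piccione and Santos states that the free boundary geodesics of a Zoll manifold with boundary are embedded, and that the manifold is a tube about a closed submanifold if its boundary is connected. We show that both assertions are false as stated. A plane domain of constant width need not be a tube, and a solid torus built from one has a self-intersecting free boundary geodesic. We then give a short, elementary proof of a sharp corrected theorem. The tube structure exists exactly when no free boundary geodesic has a focal point before its midpoint. The geodesics are embedded in that case, and also on every surface. The other assertions of the theorem hold unchanged.
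\end{abstract}

\maketitle

\section{Introduction}

The theory of closed manifolds with periodic geodesic flow distinguishes two conditions \cite{Besse}. On a Zoll manifold, all geodesics close up at the same time. On a Blaschke manifold, they also minimize distance for half of that time. The second condition is much stronger: the $2$-sphere has many Zoll metrics, but only the round ones are Blaschke.

Longa, Piccione and Santos \cite{LPS} introduced a free boundary version of the first condition. Let $(M,g)$ be a compact connected Riemannian manifold of dimension $n\ge2$ with nonempty smooth boundary. It is \emph{Zoll with boundary} if each geodesic entering orthogonally through $\partial M$ comes back to $\partial M$, and is orthogonal to it at the first return. The resulting segments are the \emph{free boundary geodesics}. The model example is a thin tube about a closed submanifold, and the main result of their paper says that there are no other examples. Precisely, \cite[Theorem~1.1]{LPS} makes four assertions.
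\begin{itemize}
\item[(a)] The free boundary geodesics share one length $2L$, and $\partial M$ has one or two components.
\item[(b)] If $\partial M$ has two components and $C$ is either of them, then $(M,g)$ is isometric to $([0,2L]\times C,\dd t^2\oplus g_t)$, for a smooth family of metrics $g_t$ on $C$.
\item[(c)] If $\partial M$ is connected, then $M$ has a \emph{soul}. This is a closed embedded submanifold $\Sigma$ of positive codimension in the interior of $M$, such that $M\setminus\Sigma$ is isometric to $([0,L)\times\partial M,\dd t^2\oplus g_t)$, for a smooth family of metrics $g_t$, and the slice $\{t\}\times\partial M$ lies at constant distance $L-t$ from $\Sigma$.
\item[(d)] The free boundary geodesics are embedded.
\end{itemize}

Our aim was a simpler proof of this theorem. It cannot be proved at full strength, because (c) and (d) are false.

\begin{introthm}\label{thm:counter}
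Assertion \textup{(c)} fails in every dimension $n\ge2$; for $n=2$ it fails for a smooth convex plane domain of constant width. Assertion \textup{(d)} fails in every dimension $n\ge3$.
\end{introthm}

The first example is classical. In a domain of constant width every normal of the boundary is a double normal \cite{MMO}, so the domain is Zoll with boundary. If it had a soul, the soul would be a point and the domain would be round.

The gap in \cite{LPS} is in Lemma~8, which says that each free boundary geodesic minimizes the distance from $\partial M$ up to its midpoint. This is a Blaschke condition, and the Zoll condition does not imply it (Remark~\ref{rem:gap}). Our main result determines exactly what must be added.

\begin{introthm}\label{thm:main}
Let $(M,g)$ be a Zoll manifold with boundary.
\begin{itemize}
\item[(i)] Assertions \textup{(a)} and \textup{(b)} hold.
\item[(ii)] If $\partial M$ is connected, then $M$ has a soul if and only if
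\begin{equation}\label{star}\tag{$*$}
\text{no free boundary geodesic has a focal point of $\partial M$ at a time $t<L$.}
\end{equation}
In that case the soul is the set of midpoints of these geodesics, and its normal exponential map is a diffeomorphism from the closed normal disk bundle of radius $L$ onto $M$.
\item[(iii)] Assertion \textup{(d)} holds if $\partial M$ is disconnected, or if \eqref{star} holds, or if $n=2$.
\end{itemize}
\end{introthm}

All free boundary geodesics carry the same number $k$ of focal points, counted with multiplicity; we call it the \emph{index}. Condition \eqref{star} is automatic for $k=0$, and it can fail for every $k\ge1$ (Remark~\ref{rem:index}). Without it, the sphere bundle that $\partial M$ would form over the soul still exists up to homotopy.

\begin{introprp}\label{prop:homotopy}
For a Zoll manifold with connected boundary and index $k$, the homotopy fiber of the inclusion $\partial M\to M$ is homotopy equivalent to $S^k$.
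\end{introprp}

This suffices to recover the computation of $H_1(M,\partial M;\Z)$ in \cite[Theorem~1.4]{LPS}. We do not know whether $M$ is always diffeomorphic to a disk bundle.

The proof of Theorem~\ref{thm:main} uses no result of \cite{LPS}. It needs only basic facts on geodesics and Jacobi fields and the constant rank theorem. One symmetric matrix replaces the Morse index theorem and the operator theory used there. The soul is shown to be embedded by identifying its unit normal bundle, so tubes about singular sets never have to be examined.

Most of the ideas have earlier sources. The arguments for (a) and (b) are condensed from \cite{LPS}, where the constancy of the index is also proved. Our proof of that constancy is the crossing form computation familiar from the Maslov index \cite{RS}. Proposition~\ref{prop:collar} adapts Klingenberg's lemma \cite{Kli}. Proposition~\ref{prop:soul} follows the pattern of the Allamigeon--Warner theorem on Blaschke manifolds; see \cite{Warner}, \cite[Chapter~5]{Besse} and the survey \cite{McKay}. Related results are due to Omori \cite{Omori}, for analytic submanifolds with constant cut distance, and to Bolton \cite{Bolton}, for transnormal hypersurfaces. The case $n=2$ of (iii) is an analogue of a theorem of Gromoll and Grove \cite{GG}, and Proposition~\ref{prop:homotopy} uses Bott's method \cite{Bott}. Riemannian analogues of curves of constant width are studied in \cite{AMS}.

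Part (i) of Theorem~\ref{thm:main} consists of Propositions~\ref{prop:length} and~\ref{prop:two}. Part (ii) is proved at the end of Section~\ref{sec:midpoint}, and part (iii) is contained in Propositions~\ref{prop:two}, \ref{prop:collar} and~\ref{prop:surfaces}. Proposition~\ref{prop:homotopy} is proved in Section~\ref{sec:topology}. The proof of Theorem~\ref{thm:counter} is an explicit computation, given in Section~\ref{sec:examples}.

\section{The length of free boundary geodesics}\label{sec:length}

Let $(M,g)$ be Zoll with boundary. For $p\in\partial M$, let $\gamma_p\colon[0,R_p]\to M$ be the unit speed free boundary geodesic starting at $p$. Write
\[
\F(p,t)=\F_t(p)=\gamma_p(t),\qquad J_v(t)=\dd\F_t(v)\quad\text{for }v\in T_p\partial M,
\]
extending $M$ slightly past its boundary when needed. The instant $t$ is \emph{focal} along $\gamma_p$ if $v\mapsto J_v(t)$ has a nonzero kernel, and its \emph{multiplicity} is the dimension of that kernel. We use three standard facts.
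\begin{itemize}
\item[(F1)] The Jacobi fields $J_v$ are orthogonal to $\gamma_p'$ (Gauss lemma) and satisfy $g(J_v',J_w)=g(J_v,J_w')$. In particular $\F^*g=\dd t^2\oplus\F_t^*g$, and $\dd\F$ is invertible at $(p,t)$ exactly when $t$ is not focal along $\gamma_p$.
\item[(F2)] A shortest curve from $\partial M$ to a point is an initial segment of some $\gamma_p$. A shortest curve from a union of boundary components to the rest of $\partial M$ is some $\gamma_p$. Such curves exist by compactness.
\item[(F3)] Past a focal instant, $\gamma_p$ does not minimize the distance from the boundary component containing $p$.
\end{itemize}

\begin{proposition}\label{prop:length}
The function $R$ is a constant $2L$, and $\I(p)=\gamma_p(R_p)$ is a smooth involution of $\partial M$. If $C$ is a component of $\partial M$, then $\partial M=C\cup\I(C)$.
\end{proposition}

\begin{proof}
Fix $p$ and a small $\varepsilon>0$. Since $\gamma_p$ is transverse to $\partial M$ at time $R_p$, each nearby $\gamma_q$ meets $\partial M$ exactly once during $[R_p-\varepsilon,R_p+\varepsilon]$, at a time depending smoothly on $q$. It does not meet $\partial M$ during $(0,\varepsilon]$, when it crosses a collar, nor during $[\varepsilon,R_p-\varepsilon]$, by compactness. So $R$ and $\I$ are smooth. Reversing $\gamma_p$ shows that $\I^2=\mathrm{id}$ and $R\circ\I=R$. In the identity
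\[
\dd\I(v)=J_v(R_p)+\dd R(v)\,\gamma_p'(R_p),
\]
both $\dd\I(v)$ and $J_v(R_p)$ are orthogonal to $\gamma_p'(R_p)$. Hence $\dd R=0$, and $R$ is constant on $C\cup\I(C)$. This union of components is $\I$-invariant, so no $\gamma_p$ joins it to another component. By (F2), there is no other component.
\end{proof}

We record the symmetry
\begin{equation}\label{eq:sym}
\gamma_{\I(p)}(t)=\gamma_p(2L-t).
\end{equation}
It gives $\gamma_{\I(p)}'(L)=-\gamma_p'(L)$, so $\I$ has no fixed points. The instants $0$ and $2L$ are never focal, because $\F_0=\mathrm{id}$ and $\F_{2L}=\I$.

\section{Focal points and the index}

\begin{lemma}\label{lem:index}
The number of focal instants along $\gamma_p$, counted with multiplicity, is finite and independent of $p$.
\end{lemma}

\begin{proof}
Let $t_0$ be focal along $\gamma_{p_0}$. Choose an orthonormal frame of $T\partial M$ near $p_0$ and extend it by parallel transport along each $\gamma_p$. Let $A(p,t)$ be the square matrix of $v\mapsto J_v(t)$ in these frames, and let $A'=\partial_tA$. Then $A^TA'$ is symmetric by (F1), and $\ker A\cap\ker A'=0$ by uniqueness for the Jacobi equation. Thus
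\[
(A'+iA)^*(A'+iA)=A'^{\,T}A'+A^TA>0,
\]
and the polynomial $\lambda\mapsto\det(A'+\lambda A)$ is nonzero. Fix $\lambda\in\R$ so that $A'+\lambda A$ is invertible near $(p_0,t_0)$. There the symmetric matrix $B=(A'+\lambda A)^TA$ satisfies
\[
\ker B=\ker A,\qquad v^TB'v=|A'v|^2>0\quad\text{for }0\ne v\in\ker B.
\]
So, as $t$ increases, any eigenvalue of $B$ that vanishes passes from negative to positive. Focal instants are therefore isolated, and at each one the number $n_+$ of positive eigenvalues grows by the multiplicity.

For small $\varepsilon>0$ the matrices $B(p_0,t_0\pm\varepsilon)$ are invertible. Hence the number $n_+(p,t_0+\varepsilon)-n_+(p,t_0-\varepsilon)$ of focal instants within $\varepsilon$ of $t_0$ is constant for $p$ near $p_0$. By compactness, every focal instant along such a $\gamma_p$ is close to one along $\gamma_{p_0}$. The total is thus locally constant. It is $\I$-invariant by \eqref{eq:sym}, hence constant.
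\end{proof}

\begin{definition}
The number $k$ given by Lemma~\ref{lem:index} is the \emph{index} of $(M,g)$.
\end{definition}

It agrees with the Morse index used in \cite{LPS}, but we will not need this.

\section{Product structures}

\subsection{Disconnected boundary}

\begin{proposition}\label{prop:two}
If $\partial M$ has two components $C$ and $C'$, then $\F\colon C\times[0,2L]\to M$ is a diffeomorphism. In particular, \textup{(b)} and \textup{(d)} hold, and $k=0$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:length} and (F2), $C'=\I(C)$ and $\dist(C,C')=2L$. So every $\gamma_p$ with $p\in C$ is a shortest curve from $C$ to $C'$. It follows that $\dist(C,\gamma_p(t))=t$ and, by (F3), that there are no focal instants.

If $\gamma_p(t)=\gamma_q(s)$ with $p,q\in C$, then $s=t$. Following $\gamma_p$ until time $t$ and $\gamma_q$ afterwards gives a shortest curve from $C$ to $C'$, which must be $\gamma_p$. Hence $\I(p)=\I(q)$ and $p=q$. Finally, $\F$ is onto by (F2) and \eqref{eq:sym}. So $\F$ is a diffeomorphism, and (F1) gives the form of the metric.
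\end{proof}

\subsection{Connected boundary}

Put $\Sigma_t=\F_t(\partial M)$, so that $\Sigma_L$ is the set of midpoints.

\begin{proposition}\label{prop:collar}
Suppose that $\partial M$ is connected and \eqref{star} holds. Then
$\F\colon\partial M\times[0,L)\to M\setminus\Sigma_L$ is a diffeomorphism. For $t\le L$, each point of $\Sigma_t$ is at distance $t$ from $\partial M$ and $L-t$ from $\Sigma_L$. Moreover, \textup{(d)} holds.
\end{proposition}

\begin{proof}
By \eqref{star}, $\F$ is a local diffeomorphism on $\partial M\times[0,L)$. Suppose it is not injective on $\partial M\times[0,r]$ for some $r<L$. By local injectivity, the pairs $(p,s)\ne(q,t)$ in $\partial M\times[0,r]$ with a common image form a compact set. Choose a pair minimizing $\max\{s,t\}$, and let $x$ be its image. Then $x\notin\partial M$, since $\F_0$ is injective.

The local inverses of $\F$ at $(p,s)$ and $(q,t)$ define two time functions near $x$. By (F1), their gradients at $x$ are the unit vectors $\gamma_p'(s)$ and $\gamma_q'(t)$. Unless these are opposite, moving $x$ in the direction $-\gamma_p'(s)-\gamma_q'(t)$ lowers both functions, contradicting minimality. If they are opposite, $\gamma_p$ continues backwards along $\gamma_q$ and reaches $\partial M$ at time $s+t<2L$, which is also impossible. So $\F$ is injective on $\partial M\times[0,L)$.

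Its image misses $\Sigma_L$. Indeed, if $\gamma_q(L)$ lay in the open set $\F(\partial M\times[0,r))$ with $r<L$, then so would $\gamma_q(t)$ for some $t\in(r,L)$, contradicting injectivity.

By (F2), any $x\in M$ equals some $\gamma_p(d)$ with $d=\dist(x,\partial M)$. Here $d\le L$, because the rest of $\gamma_p$ joins $x$ to $\partial M$ and has length $2L-d$. So the image is all of $M\setminus\Sigma_L$, and the disjoint sets $\Sigma_t$, $0\le t\le L$, are the level sets $\{\dist(\cdot,\partial M)=t\}$. The triangle inequality gives $\dist(\gamma_p(t),\Sigma_L)\ge L-t$, and $\gamma_p$ attains this bound.

Finally, by \eqref{eq:sym}, $\gamma_p$ consists of its midpoint and the image of $\{p,\I(p)\}\times[0,L)$. Since $\I(p)\ne p$, it is embedded.
\end{proof}

\section{The midpoint map}\label{sec:midpoint}

It remains to show that $\Sigma_L$ is smooth. We write $\nu^1S$ for the unit normal bundle of a submanifold $S$.

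\begin{proposition}\label{prop:soul}
Suppose that $\partial M$ is connected and \eqref{star} holds. Then $\Sigma_L$ is a closed embedded submanifold of codimension $k+1$ in the interior of $M$, and $\xi(p)=\gamma_p'(L)$ defines a diffeomorphism $\xi\colon\partial M\to\nu^1\Sigma_L$.
\end{proposition}

\begin{proof}
The map $\xi$ is the inward unit normal followed by the geodesic flow, so it embeds $\partial M$ in the unit tangent bundle. Let $N$ be its image. By \eqref{eq:sym}, $N=-N$.

By \eqref{star} and \eqref{eq:sym}, the only possible focal instant is $L$. Lemma~\ref{lem:index} then says that $\F_L$ has constant rank $n-1-k$. So each point of $\partial M$ has an open neighborhood $U$ that $\F_L$ maps submersively onto an embedded submanifold $S\subset\Sigma_L$ of codimension $k+1$ in $M$. By (F1), $\xi(U)\subset\nu^1S$. Since $\dim\nu^1S=n-1$, the set $\xi(U)$ is open both in $N$ and in $\nu^1S$. Consequently, for each $x\in\Sigma_L$, the compact set $N_x=N\cap T_xM$ agrees near each of its points with a great $k$-sphere of the unit sphere of $T_xM$.

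We claim that $\nu^1S\subset N$. Let $x\in S$, and let $G$ be the great $k$-sphere $\nu^1_xS$. The interior $W$ of $N_x\cap G$ in $G$ is nonempty. If $k=0$, the claim follows from $N=-N$. If $k>0$, let $w$ lie in the closure of $W$. Near $w$, the set $N_x$ agrees with a great $k$-sphere. That sphere contains a nonempty open subset of $G$, so it is $G$, and $w\in W$. As $G$ is connected, $W=G$, proving the claim.

Every point $y$ close to $x\in S$ can be written as $\exp(-sw)$ with $w\in\nu^1S$ and $0\le s<L$. By the claim, $w=\xi(q)$ for some $q$, so $y=\gamma_q(L-s)$. By Proposition~\ref{prop:collar}, $y\in\Sigma_L$ only if $s=0$. Thus $\Sigma_L$ coincides with $S$ near $x$. Hence the compact set $\Sigma_L$ is an embedded submanifold, and $N=\nu^1\Sigma_L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\,\textup{(ii)}]
If \eqref{star} holds, then $\Sigma_L$ is a soul by (F1) and Propositions~\ref{prop:collar} and~\ref{prop:soul}. Since $\exp(-s\,\xi(p))=\F(p,L-s)$, the same propositions show that the normal exponential map is a bijection from the disk bundle of radius $L$ onto $M$, and that it is nonsingular off the zero section. Along the zero section it is always nonsingular.

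Conversely, let $\Sigma$ be a soul, with isometry $\Phi\colon[0,L)\times\partial M\to M\setminus\Sigma$. The $t$-lines of a metric $\dd t^2\oplus g_t$ are unit speed geodesics orthogonal to the slices. So $\Phi(t,\cdot)=\F_t\circ\Phi(0,\cdot)$, where $\Phi(0,\cdot)$ is a diffeomorphism of $\partial M$. Therefore $\F_t$ is an immersion for $t<L$, which is \eqref{star}. Proposition~\ref{prop:collar} then gives $\Sigma=\Sigma_L$.
\end{proof}

\begin{remark}
Under \eqref{star}, the map $\xi$ identifies $\F_L\colon\partial M\to\Sigma_L$ with the unit normal bundle of the soul. This is the sphere bundle asserted in \cite[Theorem~1.5]{LPS}.
\end{remark}

\section{Topology without the focal condition}\label{sec:topology}

We first complete the proof of Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:surfaces}
On a Zoll surface with boundary, every free boundary geodesic is embedded.
\end{proposition}

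\begin{proof}
By Propositions~\ref{prop:two} and~\ref{prop:collar}, we may assume that $\partial M$ is connected and $k>0$. Then $M$ is orientable. Otherwise its orientation cover would be a Zoll surface with two boundary circles, forcing $k=0$. So $M$ has a global orthonormal frame.

Since $\I$ is a free involution of a circle, we can write $\partial M=\R/2\Z$ with $\I(q)=q+1$. Let $\theta\colon\R\times[0,2L]\to\R$ be a continuous choice of the angle of $\gamma_q'(t)$ in the frame. By \eqref{eq:sym},
\[
\theta(q+1,2L-t)=\theta(q,t)+c,
\]
where $c$ is a fixed odd multiple of $\pi$. After reflecting the frame if necessary, $c>0$. Then $\delta(q,s,t)=\theta(q,s)-\theta(0,t)$ tends to $+\infty$ with $q$, uniformly in $s$ and $t$.

Call $(q,s,t)$ a \emph{crossing} if $\gamma_q(s)=\gamma_0(t)$. At a tangential crossing the two geodesics agree up to direction. So either $q$ is an even integer and $s=t$, or $q$ is an odd integer and $s=2L-t$. In both cases $\delta=qc$.

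Suppose that some geodesic, which we may take to be $\gamma_0$, has $\gamma_0(a)=\gamma_0(b)$ with $a\ne b$. The crossing $(0,a,b)$ is transverse, and after exchanging $a$ and $b$ we may assume that it has $\delta<0$. The crossings with $q\ge0$ and $\delta\le0$ therefore form a nonempty compact set. Take one with $q$ maximal, choosing $(0,a,b)$ if the maximum is $0$. It is transverse, since a tangential crossing with $q>0$ has $\delta>0$. Hence it has $\delta<0$, and it does not occur on $\partial M$, where both geodesics would be normal. By the implicit function theorem it persists, with $\delta<0$, for slightly larger $q$. This contradicts maximality.
\end{proof}

For Proposition~\ref{prop:homotopy}, and nowhere else, we use the fundamental theorem of Morse theory. Let $P$ be a compact submanifold without boundary of a complete Riemannian manifold, and let $x$ be a point that is not focal for $P$. Then the space of paths from $P$ to $x$ has the homotopy type of a CW complex with one cell for each geodesic from $P$ to $x$ that starts orthogonally to $P$. The dimension of the cell is the number of focal points on the geodesic, counted with multiplicity. See \cite[\S17]{Milnor} when $P$ is a point, and \cite{Grove,Kalish} for submanifolds.

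\begin{proof}[Proof of Proposition~\ref{prop:homotopy}]
Near $\partial M$ the metric is $\dd t^2\oplus g_t$. Attach $\partial M\times(-\infty,0]$ to $M$, and extend $g_t$ smoothly to a family that is constant for $t\le-1$. The resulting manifold is complete and deformation retracts onto $M$. In it, $\gamma_p(t)=(p,t)$ for $t\le0$ and $\gamma_p(t)=(\I(p),2L-t)$ for $t\ge2L$, so there are no new focal points.

Exactly two geodesics normal to $\partial M$ end at $x=(p,-1)$. One is the outward segment from $p$, which has no focal points. The other is $\gamma_{\I(p)}|_{[0,2L+1]}$, which has $k$. So the space of paths from $\partial M$ to $x$, which is the homotopy fiber, has the homotopy type of a point with a $k$-cell attached.
\end{proof}

By the exact homotopy sequence, the image of $\pi_1(\partial M)$ is all of $\pi_1(M)$ if $k>0$, and has index two if $k=0$. Accordingly, $H_1(M,\partial M;\Z)$ is $0$ or $\Z_2$.

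\section{Constructions of counterexamples}\label{sec:examples}

Taking the Riemannian product with a flat torus preserves the Zoll property, the focal instants and the self-intersections of free boundary geodesics. To prove Theorem~\ref{thm:counter}, it is therefore enough to violate \eqref{star} on a disk and (d) on a $3$-manifold.

\subsection{A disk without a soul}

Identify $\R^2$ with $\mathbb C$, and set
\[
h(\theta)=1+\tfrac1{12}\cos3\theta,\qquad
\gamma_\theta(t)=\bigl(h(\theta)-t+ih'(\theta)\bigr)e^{i\theta}.
\]
Differentiating,
\begin{equation}\label{eq:jac}
\partial_\theta\gamma_\theta(t)=i\,(h+h''-t)\,e^{i\theta}
=i\bigl(1-\tfrac23\cos3\theta-t\bigr)e^{i\theta}.
\end{equation}
For $t=0$ the factor in parentheses is positive. So $\theta\mapsto\gamma_\theta(0)$ bounds a smooth strictly convex domain $D$, with inward unit normal $-e^{i\theta}=\gamma_\theta'(0)$.

From $h(\theta+\pi)=2-h(\theta)$ we get $\gamma_\theta(2)=\gamma_{\theta+\pi}(0)$. Thus the chord $\gamma_\theta|_{[0,2]}$ is normal to $\partial D$ at both ends, and by strict convexity it meets $\partial D$ nowhere else. So the Euclidean domain $D$ is Zoll with boundary, and $L=1$.

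By \eqref{eq:jac}, the instant $t=\frac13$ is focal along $\gamma_0$. Hence \eqref{star} fails, and $D$ has no soul.

\begin{remark}\label{rem:gap}
In $D$ we have $\gamma_{\pi/2}(1)=-\frac14=\gamma_\pi(\frac23)$. So $\Sigma_1$ meets $\Sigma_{2/3}$, contrary to \cite[Lemma~8]{LPS}. The proof of that lemma correctly notes that a shortest curve from $\partial M$ to $\Sigma_t$ runs along some $\gamma_p$, but this geodesic may meet $\Sigma_t$ before time $t$. The midpoints
\[
\gamma_\theta(1)=\tfrac1{12}\bigl(2e^{-2i\theta}-e^{4i\theta}\bigr)
\]
trace a deltoid, with three cusps. So $D$ also contradicts the statements in \cite{LPS} that focal points occur only at midpoints, and that the free boundary geodesics of a Zoll disk pass through one point.
\end{remark}

\begin{remark}\label{rem:index}
The construction works for any index $k\ge1$. Let $\varphi$ be a small nonzero spherical harmonic of degree $3$ on $S^k$. Since $\varphi$ is odd, the convex body in $\R^{k+1}$ with support function $1+\varphi$ has the double normals $\gamma_u(t)=(1+\varphi(u)-t)u+\nabla\varphi(u)$, $t\in[0,2]$. The $k$ focal instants along $\gamma_u$ are the eigenvalues of $(1+\varphi)\,\mathrm{Id}+\nabla^2\varphi$ at $u$. Their sum is $k-(2k+6)\varphi(u)$, so one of them is less than $L=1$ wherever $\varphi>0$.
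\end{remark}

\subsection{A self-intersecting free boundary geodesic}

We modify the mapping torus construction of \cite[Section~7]{LPS} by twisting the metric. The domain $D$ is invariant under multiplication by $\omega=e^{2\pi i/3}$. On $D\times\R$, with coordinates $(w,z)$ and $w=x+iy$, let
\[
g=\dd x^2+\dd y^2+(\dd z-\alpha)^2,\qquad
\alpha=\tfrac{8}{\sqrt3}\,(x\,\dd y-y\,\dd x).
\]
The isometry $\psi(w,z)=(\omega w,z+1)$ generates a free and properly discontinuous action of $\Z$. The quotient $M$ is a solid torus.

The projection $D\times\R\to D$ is a Riemannian submersion, whose horizontal curves are those with $\dd z=\alpha$. Horizontal lifts of geodesics are geodesics \cite{ONeill}, and the unit normal of $\partial D\times\R$ is the horizontal lift of the unit normal of $\partial D$. So the geodesics normal to the boundary are the horizontal lifts of the chords $\gamma_\theta$. They first return to the boundary at time $2$, orthogonally. Hence $M$ is Zoll with boundary.

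The chord $\gamma_{\pi/6}(t)=(1-t-\frac i4)e^{i\pi/6}$ passes through
\[
\gamma_{\pi/6}\bigl(1-\tfrac{\sqrt3}4\bigr)=\tfrac12
\qquad\text{and}\qquad
\gamma_{\pi/6}\bigl(1+\tfrac{\sqrt3}4\bigr)=\tfrac12\,\omega^{-1}.
\]
The integral of $\alpha$ along the chord from the first point to the second is
\[
\tfrac8{\sqrt3}\cdot\tfrac14\sin\bigl(-\tfrac{2\pi}3\bigr)=-1.
\]
So the horizontal lift through $(\frac12,0)$ later passes through $(\frac12\omega^{-1},-1)=\psi^{-1}(\frac12,0)$. Its image in $M$ is a free boundary geodesic that visits the same point at the two times $1\pm\frac{\sqrt3}4$. This completes the proof of Theorem~\ref{thm:counter}.\qed

\end{document}
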